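# Intersections of three real quadrics and the Hilbert number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B^0_2(N)$ be the maximal number of connected components of a regular complete intersection of three real quadrics in $\mathbb P^N$. Degtyarev, Itenberg, and Kharlamov showed that it differs by at most one from the maximal number $\operatorname{Hilb}(N+1)$ of ovals of submaximal depth of a real plane curve of degree $N+1$. We prove that $B^0_2(N)=\operatorname{Hilb}(N+1)+1$ for all $N\ge5$. We also prove that $B^0_2(N)/N^2$ has a limit, and we lower the known upper bound by a term linear in $N$.

## 1. Introduction

### 1.1. Statement of the problem and principal results

A regular intersection of two real quadrics of positive dimension has at most two connected components. For three quadrics, the maximal number $B^0_2(N)$ of components in $\mathbb P^N_{\mathbb R}$ grows quadratically. This was discovered by Degtyarev, Itenberg, and Kharlamov [4], who proved that, for $N\ge4$,
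$$
\tfrac14(N-1)(N+5)-2<B^0_2(N)\le\tfrac32k(k-1)+2,\qquad k=[N/2]+1. \tag{1}
$$

Their proof passes through plane curves. The *Hilbert number* $\operatorname{Hilb}(d)$ is the largest number of ovals of depth $[d/2]-1$ on a nonsingular real plane curve of degree $d$. The inequalities (1) are deduced from
$$
\operatorname{Hilb}(N+1)\le B^0_2(N)\le\operatorname{Hilb}(N+1)+1. \tag{2}
$$
The left inequality is an equality for $N=4$, and the right one for $N=5$. The precise relation between the two sequences is left open in [4]. Krasnov [9] later found an intersection with $14=\operatorname{Hilb}(7)+1$ components for $N=6$. Our principal result settles the question in all dimensions.

**Theorem 1.1.** *For all $N\ge5$, one has $B^0_2(N)=\operatorname{Hilb}(N+1)+1$.*

The range is optimal, since $B^0_2(4)=\operatorname{Hilb}(5)=6$. With the values of the Hilbert number listed in [4], we obtain the following table.

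| $N$ | 4 | 5 | 6 | 7 |
|---|---|---|---|---|
| $\operatorname{Hilb}(N+1)$ | 6 | 9 | 13 | 17 or 18 |
| $B^0_2(N)$ | 6 | 10 | 14 | 18 or 19 |

Orevkov's curves [12] raise the lower bound in (1) to $\frac9{32}N^2+O(N)$, while the upper bound is $\frac38N^2+O(N)$. Our next theorem shows that a single asymptotic constant exists.

**Theorem 1.2.** *The limit $c=\lim_{N\to\infty}B^0_2(N)/N^2$ exists, and*
$$
c=\sup_{d\ge6}\frac{\operatorname{Hilb}(d)-3}{d^2}.
$$
*In particular, $B^0_2(N)\le c(N+1)^2+4$ for all $N\ge5$.*

Finally, we improve the explicit upper bound.

**Theorem 1.3.** *Let $N\ge5$ and $k=[N/2]+1$. Then*
$$
B^0_2(N)\le\tfrac32k(k-1)+4-\begin{cases}k,& N\text{ even},\\ [(k+1)/2],& N\text{ odd}.\end{cases}
$$

This is smaller than the bound in (1) for $N=6$ and for all $N\ge8$. We do not determine $c$, and we do not improve the estimates $\frac9{32}\le c\le\frac38$ that follow from [12] and (1).

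As in [4], we use the Dixon correspondence [5] and the Agrachev spectral sequence [1]. The additional component in Theorem 1.1 comes from the vanishing of a differential. Agrachev and Lerario [2] expressed this differential through Stiefel–Whitney classes, and Krasnov [9, 10] used the spectral bundle to study maximal intersections. Our task is to find an *even* theta characteristic that makes the differential vanish. We show that parity can obstruct this only for curves with exactly $2d-4$ ovals of submaximal depth, and such curves are never extremal.

### 1.2. Conventions

Homology and cohomology have coefficients in $\mathbb Z_2$. An outermost oval has depth $1$. A real curve $C$ is *dividing* if $C\smallsetminus C_{\mathbb R}$ is disconnected. In this case, the boundary orientation of either half is a *complex orientation* of $C_{\mathbb R}$.

### 1.3. Content of the paper

In §2 we choose theta characteristics with prescribed behavior on the real components. In §3 we study plane curves with many ovals of submaximal depth. Theorem 1.1 is proved in §4, and Theorems 1.2 and 1.3 in §5.

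## 2. Theta characteristics

### 2.1. The quadratic form (see [8], [11], [4, §2])

Let $C$ be a real curve with $C_{\mathbb R}\ne\varnothing$ and real structure $\sigma$. Real theta characteristics $\theta$ on $C$ exist, and they correspond bijectively to the $\sigma_*$-invariant quadratic extensions $\phi\colon H_1(C)\to\mathbb Z_2$ of the intersection form. The parity of $\theta$ is $\operatorname{Arf}\phi$.

For an invariant class $x$, the *twist* of $\phi$ by $x$ is the invariant form $\phi+\langle x,\cdot\rangle$. Its Arf invariant is $\operatorname{Arf}\phi+\phi(x)$.

Let $\omega$ be a real meromorphic section of $\theta$. The real 1-form $\omega^2$ has zeros and poles of even order, so it orients $C_{\mathbb R}$. Up to total reversal, this is the *Spin-orientation* of $\theta$. For a smooth simple loop $\gamma$ avoiding the divisor of $\omega$, one has
$$
\phi(\gamma)=1+\frac1{2\pi}\operatorname{var}_\gamma\arg\omega^2(\dot\gamma)\pmod 2. \tag{3}
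$$

The following lemma is standard. We include a proof to fix the signs.

**Lemma 2.1.** (a) *The real part of $\theta$ is orientable over a component $C_i\subset C_{\mathbb R}$ if and only if $\phi(C_i)=1$.*

(b) *Let $a$ lift a simple arc in $C/\sigma$ that joins distinct boundary components $C_i$, $C_j$ through the interior, and put $\gamma=a\cup\sigma(a)$. Orient each of $C_i$, $C_j$ as the boundary of the side from which $a$ approaches it. Then $\phi(\gamma)=0$ if and only if the Spin-orientation agrees with both of these orientations or with neither.*

*Proof.* Along $C_i$, the function $\omega^2(\dot\gamma)$ is real and does not change sign. A detour around a point where $\omega$ has order $n$ changes its argument by $\pm2\pi n$. By (3), $\phi(C_i)+1$ is therefore the parity of the divisor of $\omega$ on $C_i$. This proves (a).

For (b), make $a$ perpendicular to $C_{\mathbb R}$ and disjoint from the divisor. Its velocities at the ends are $\sqrt{-1}\,t$ and $-\sqrt{-1}\,t'$, where $t,t'$ are positive tangent vectors of $C_i,C_j$. The two halves of $\gamma$ contribute equally to (3). The contribution of $a$ is an odd multiple of $\pi$ exactly when $\omega^2(t)$ and $\omega^2(t')$ have the same sign. ∎

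### 2.2. Adjusting the parity

**Lemma 2.2.** *Divide the components of $C_{\mathbb R}$ into three sets $\mathcal F\ne\varnothing$, $\mathcal D$, $\mathcal E$, and orient those in $\mathcal F\cup\mathcal D$. There is an even real theta characteristic whose Spin-orientation extends the given one and whose real part is orientable over every component in $\mathcal D$, except possibly when all of the following hold:*

- *$C$ is dividing;*
- *$\mathcal E=\varnothing$;*
- *the given orientation of $\mathcal F$ is the restriction of a complex orientation.*

*Proof.* Number the components $C_0,C_1,\dots$ with $C_0\in\mathcal F$. In $C/\sigma$, join $C_0$ to the other components by disjoint arcs. Let $\gamma_i$, $i\ge1$, be the corresponding invariant loops. For $i,j\ge1$, we have
$$
\langle\gamma_i,C_j\rangle=\delta_{ij},\qquad\langle\gamma_i,\gamma_j\rangle=\langle C_i,C_j\rangle=0.
$$
Twisting by these classes, we can prescribe all the values $\phi(C_i)$ and $\phi(\gamma_i)$, $i\ge1$. By Lemma 2.1, there is thus a form $\phi$ with the required Spin-orientation and with $\phi(C_i)=1$ for all $i\ge1$. If it is odd, we correct it by one of three twists.

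1. Suppose that $C$ is not dividing, so that $[C_{\mathbb R}]\ne0$. Choose a class $u$ with $\langle u,[C_{\mathbb R}]\rangle=1$. By Arnold's lemma [3], $\langle u,\sigma_*u\rangle=\langle u,[C_{\mathbb R}]\rangle=1$. The class $x=u+\sigma_*u$ then has $\phi(x)=1$ and is orthogonal to all invariant classes. Twisting by $x$ changes the parity and none of the prescribed values.

2. Suppose that some $C_i$ belongs to $\mathcal E$. Twisting by $C_i$ changes the parity. Among the prescribed values it changes only $\phi(\gamma_i)$, that is, the orientation of $C_i$.

3. Suppose that $\phi(\gamma_i)=1$ for some $C_i\in\mathcal F$, $i\ge1$. Twisting by $\gamma_i$ changes the parity. It preserves the Spin-orientation and the values of $\phi$ on $\mathcal D$.

If none of these applies, then $C$ is dividing, $\mathcal E$ is empty, and $\phi(\gamma_i)=0$ for all $C_i\in\mathcal F$, $i\ge1$. Lift the arcs to the same half of $C$. Lemma 2.1(b) shows that $\mathcal F$ carries a complex orientation. ∎

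## 3. Curves with many deep ovals

### 3.1. Preliminaries

Let $C$ be a nonsingular real plane curve of degree $d\ge6$, and put $r=[d/2]$. We call the ovals of depth $r-1$ *deep*. Throughout this section, their number $m$ is at least $5$. For a curve with $m=\operatorname{Hilb}(d)$ this holds by Hilbert's construction (see [7], [4, §4.5]), which gives
$$
\operatorname{Hilb}(2r)\ge r(r+1)-3,\qquad \operatorname{Hilb}(2r+1)\ge r(r+2)-3.
$$
For $r\ge3$, these inequalities imply
$$
\operatorname{Hilb}(d)>2d-4. \tag{4}
$$

By the Bézout theorem, all deep ovals lie in one nest $\mathfrak n_1,\dots,\mathfrak n_{r-2}$, numbered from the outside, and all ovals not belonging to this nest are empty. We use the following terms.

- $\Delta$ is the interior of $\mathfrak n_{r-2}$.
- The *frame* consists of the ovals $\mathfrak n_j$ and, if $d$ is odd, the one-sided component.
- The *extra* ovals are those that are neither deep nor in the frame. They lie outside $\Delta$.

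Every line meeting $\Delta$ intersects the frame in at least $d-4$ points. Hence no line meets three deep ovals. A line meeting two of them intersects the frame in exactly $d-4$ points, and it intersects $\Delta$ in a single interval.

Choose a generic point $p_i$ inside each deep oval $\mathfrak o_i$.

**Lemma 3.1.** *In a suitable affine chart, the points $p_i$ are the vertices of a convex polygon contained in $\Delta$.*

*Proof.* Any two of the points are joined by a segment in $\Delta$. Lift $\Delta$ to a disc $\tilde\Delta\subset S^2$, which is disjoint from $-\tilde\Delta$. If the lifted points did not lie in an open hemisphere, four of them would satisfy a relation
$$
\lambda_1\tilde p_1+\lambda_2\tilde p_2=-(\lambda_3\tilde p_3+\lambda_4\tilde p_4),\qquad\lambda_i>0.
$$
Then $\tilde\Delta$ would meet $-\tilde\Delta$. So there is an affine chart containing all the segments. The convex hull of the points has its boundary in the disc $\Delta$, and therefore lies in $\Delta$.

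Suppose that the points are not in convex position. Then five of them lie on a hyperbola $Q$, with some on each branch. An arc of $Q$ that joins two of these points and crosses infinity once forms a noncontractible loop with the segment between them. Such an arc cannot lie inside any $\mathfrak n_j$, and it must meet the one-sided component if there is one.

It follows that the part of $Q$ inside $\mathfrak n_j$ is disconnected, so $Q$ meets each $\mathfrak n_j$ at least four times. It also meets the one-sided component, if any, at least twice. Together with the five deep ovals, this gives at least $2(d-4)+10>2d$ intersections, a contradiction. ∎

From now on, the deep ovals are numbered cyclically along this polygon.

### 3.2. Complex orientations

Call an orientation of the frame *parallel* if, in the integral homology of the Möbius band $\mathbb P^2_{\mathbb R}\smallsetminus\Delta$, all ovals $\mathfrak n_j$ have the same class and, for odd $d$, this class is twice that of the one-sided component.

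**Proposition 3.2.** *If $C$ is dividing, has no extra ovals, and its complex orientation is parallel on the frame, then $m=2d-4$.*

*Proof.* We first show that consecutive deep ovals $\mathfrak o_i,\mathfrak o_{i+1}$ have opposite orientations in $\Delta$. This is Fiedler's alternation argument [6], with the tangencies to the frame taken into account.

Let $p_0$ be a third vertex. Choose affine coordinates $(s,t)$ in which the lines through $p_0$ are vertical and the line at infinity passes through a fourth vertex. Every vertical line meets the frame and $\mathfrak o_0$ in at least $d-2$ points. As $s$ increases, the number of real intersections therefore alternates between $d-2$ and $d$. Call the corresponding tangencies *births* and *deaths*. Give each tangency the sign $v=\pm1$ according to whether the complex orientation points up or down there.

*A death and the next birth have the same sign.* Near a tangency, $t$ is a local coordinate on $C$, and the chosen half of $C$ is $\{v\operatorname{Im}t>0\}$. Between a death and the next birth, each vertical line contains exactly one nonreal point of this half. Its imaginary part cannot change sign.

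*A birth on the frame or on $\mathfrak o_0$ has the same sign as the next death.* The component involved projects to the pencil with degree $\pm2$ or $\pm1$. Before the birth, all its branches therefore run in the same direction. After the birth exactly one runs backwards, and this branch must take part in the next death. It cannot join the same neighboring branch at both ends, since this would create a separate oval. So it joins its upper neighbor at one end and its lower neighbor at the other, and the two signs agree.

Each deep oval other than $\mathfrak o_0$ has one birth and one death. By Lemma 3.1, none of them occurs between $\mathfrak o_i$ and $\mathfrak o_{i+1}$. Hence the right end of one of these two ovals and the left end of the other have the same sign. Their orientations are opposite, as claimed.

Now apply the formulas of Rokhlin and Mishachev [13]. For a dividing curve with $l$ ovals, they read
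$$
\begin{aligned}
2(\Pi_+-\Pi_-)&=l-r^2 &&\text{if } d=2r,\\
\Lambda_+-\Lambda_-+2(\Pi_+-\Pi_-)&=l-r(r+1)&&\text{if } d=2r+1.
\end{aligned}
$$
Here $\Pi_-$ and $\Pi_+$ count the pairs of nested ovals oriented in the same and in opposite directions. The numbers $\Lambda_-$ and $\Lambda_+$ count the ovals that are homologous, in the complement of their interior, to $2$ and to $-2$ times the one-sided component.

By the alternation, the deep ovals contribute zero to the left-hand sides. The frame contributes $-(r-2)(r-3)$ for even $d$ and $-(r-2)^2$ for odd $d$. Since $l=m+r-2$, we get $m=4r-4$ and $m=4r-2$, respectively. ∎

## 4. The zero locus of a net

### 4.1. The spectral curve and the spectral sequence (see [4, §§2.2, 3, 4.1])

Let $q_x$, $x\in\mathbb R^3$, be a net of quadratic forms in $d=N+1$ variables. Assume that its spectral curve $C=\{\det q_x=0\}$ is nonsingular. Then its common zero locus $V$ is a regular complete intersection.

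Let $\tilde C\subset S^2$ be the preimage of $C_{\mathbb R}$. The positive inertia index $\iota(x)$ of $q_x$ is locally constant off $\tilde C$, jumps by $\pm1$ across $\tilde C$, and satisfies $\iota(-x)=d-\iota(x)$. Call any function with these properties an *index function*. It coorients $\tilde C$, and hence orients $C_{\mathbb R}$ up to total reversal. This orientation determines $\iota$ up to the antipodal map.

We use two results of [4]. The first combines the real Dixon theorem, the coincidence of the index and Spin-orientations, and the perturbation lemma for even theta characteristics.

**Theorem 4.1** ([4]). *Let $C$ be a nonsingular real plane curve of degree $d\ge4$ with $C_{\mathbb R}\ne\varnothing$. Let $\iota$ be an index function taking some value other than $(d\pm1)/2$. Let $\theta$ be an even real theta characteristic whose Spin-orientation is the orientation defined by $\iota$. Then, after a small real perturbation of $(C,\theta)$, there is a real net with spectral curve $C$, positive index $\iota$, and kernel bundle $\operatorname{Ker}q_x\cong\theta(2-d)$.*

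Put $L_+=\{(x,u)\in S^2\times\mathbb P^N_{\mathbb R}\mid q_x(u)>0\}$, and let $P_j\subset S^2$ be the closure of $\{\iota\ge j\}$.

**Theorem 4.2** ([1], [4]). *For $N\ge5$, one has $b^2(L_+)=b^0(V_{\mathbb R})+1$. The Leray spectral sequence of the projection $\pi\colon L_+\to S^2$ has $E_2^{pq}=H^p(P_{q+1})$.*

Off $\tilde C$, the fiber of $\pi$ retracts onto the projectivization of the positive eigenspace of $q_x$. Its cohomology is generated by the restriction of the class $\xi\in H^1(L_+)$ pulled back from $\mathbb P^N_{\mathbb R}$.

### 4.2. The additional component

Let $C$ be as in §3. The preimage of the frame consists of $d-4$ circles, which divide $S^2$ into $d-3$ successive zones, from $\tilde\Delta$ to $-\tilde\Delta$. Call an index function *admissible* if

- outside the empty ovals, it takes the values $2,3,\dots,d-2$ on these zones;
- it takes the value $3$ inside the deep ovals in $\tilde\Delta$.

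The jumps at the extra ovals are arbitrary. An admissible function orients the frame in parallel. Moreover, $P_2=S^2$, and $P_3$ has $m+1$ components: the $m$ discs bounded by the deep ovals in $\tilde\Delta$, and one component outside $\tilde\Delta$.

**Lemma 4.3.** *If a net has an admissible index function and its real kernel bundle is orientable over every deep oval, then $b^0(V_{\mathbb R})\ge m+1$.*

*Proof.* The group $E_2^{0,1}=\mathbb Z_2$ is generated by $\xi$, so $d_2^{0,1}=0$ and $E_\infty^{2,0}=\mathbb Z_2$. By Theorem 4.2, it suffices to prove that the edge homomorphism
$$
H^2(L_+)\to E_2^{0,2}=H^0(P_3)=\mathbb Z_2^{m+1}
$$
is surjective. The class $\xi^2$ maps to the sum of the $m+1$ generators.

Fix a deep oval in $\tilde\Delta$ and a slightly larger open disc $U$ around it. Over $U$, the three largest eigenvalues of $q_x$ are separated from the others. Their eigenspaces span a bundle $W_3$ of rank $3$, which is trivial because $U$ is a disc. Near the oval the third eigenvalue is simple, so $W_3=W_2\oplus K$ there. Here $W_2$ corresponds to the two largest eigenvalues, and $K$ extends the kernel bundle. Therefore $w_1(W_2)=w_1(K)=0$.

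Let $A\subset U$ be an annulus just outside the oval. Then $\pi^{-1}(A)$ retracts onto $\mathbb P(W_2|_A)$, where
$$
\xi^2=w_1(W_2)\xi+w_2(W_2)=0.
$$
By the Mayer–Vietoris sequence, some class in $H^2(L_+)$ restricts to $\xi^2$ over $U$ and to zero over $A\cup(S^2\smallsetminus U)$. It maps to the generator corresponding to the chosen oval. These $m$ classes and $\xi^2$ prove surjectivity. ∎

### 4.3. Proof of Theorem 1.1

Let $d=N+1\ge6$, and take a curve $C$ with $m=\operatorname{Hilb}(d)$ deep ovals. Orient its frame and deep ovals as prescribed by an admissible index function. Apply Lemma 2.2, taking the frame for $\mathcal F$, the deep ovals for $\mathcal D$, and the extra ovals for $\mathcal E$.

In the exceptional case of that lemma, Proposition 3.2 would give $m=2d-4$, contrary to (4). Hence there is an even real theta characteristic $\theta$ that is orientable over the deep ovals and whose Spin-orientation comes from an admissible index function.

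This function takes the value $2<(d-1)/2$, so Theorem 4.1 provides a net. Since $\mathcal O(1)$ is orientable over every oval, the kernel bundle $\theta(2-d)$ is orientable over the deep ones. Lemma 4.3 gives $B^0_2(N)\ge\operatorname{Hilb}(N+1)+1$. The opposite inequality is part of (2). ∎

## 5. The growth of the Hilbert number

### 5.1. Proof of Theorem 1.2

The following construction inserts many copies of a given curve along the innermost oval of a nest. It uses a Hilbert-type perturbation of concentric circles and a Chebyshev substitution.

**Proposition 5.1.** *If $d\ge6$, $e\ge1$, and $D\ge2ed$, then*
$$
\operatorname{Hilb}(D)\ge4e^2\bigl(\operatorname{Hilb}(d)-3\bigr).
$$

*Proof.* Let $C$ have degree $d$ and deep ovals $\mathfrak o_0,\dots,\mathfrak o_{m-1}$, where $m=\operatorname{Hilb}(d)$.

*Step 1: the choice of a pencil.* The ovals $\mathfrak o_2,\dots,\mathfrak o_{m-1},\mathfrak o_0$ occupy disjoint arcs of the pencil of lines through $p_1$, in this order. Let $T$ be the end of the last arc that faces the preceding one. This line is tangent to $\mathfrak o_0$ at a point $q$. By Lemma 3.1, it cuts $\Delta$ into two parts, separating the interior of $\mathfrak o_0$ from $\mathfrak o_2,\dots,\mathfrak o_{m-1}$.

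Every other line through $q$ crosses $\mathfrak o_0$ transversally at $q$. Orient it so that it leaves the interior of $\mathfrak o_0$ there. Such a line meets at most one other deep oval. If this oval is one of $\mathfrak o_2,\dots,\mathfrak o_{m-1}$, it is the first component of $C_{\mathbb R}$ met after $q$.

These $m-2$ ovals occupy disjoint arcs of the pencil through $q$ with $T$ removed. Choose a line $L_\infty$ through the interior of the first oval. Choose a closed arc $I$ of the pencil that avoids $T$ and $L_\infty$, contains the other $m-3$ arcs in its interior, and has end lines transversal to $C$. Call these $m-3$ ovals *marked*.

Now move the center of the pencil from $q$ to a nearby point $o$ just outside $\mathfrak o_0$, moving $L_\infty$ and $I$ with it. Take affine coordinates $(s,t)$ in which $L_\infty$ is at infinity, the lines through $o$ are vertical, $I=[-1,1]$, and the lines of $I$ are oriented downwards. The equation $f(s,t)=0$ of $C$ has a nonzero coefficient of $t^d$ and the following properties.

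(i) For large $|s|$, the polynomial $f(s,\cdot)$ has $d$ simple real roots. Indeed, $L_\infty$ passes through the interiors of two deep ovals.

(ii) At least $d-2$ disjoint arcs of $C_{\mathbb R}$ cross the strip $I\times\mathbb R$ from one side to the other. The frame supplies $d-4$ of them, by the degrees of its components over the pencil. The oval $\mathfrak o_0$ supplies one near $q$, and hence a second one, as its degree over the pencil is zero.

(iii) The marked ovals lie in the interior of the strip, above all these arcs. Indeed, each is joined to $t=+\infty$ by a vertical ray that meets no other component.

There are no vertical tangents near $s=\pm1$, so (ii) and (iii) also hold over a slightly larger interval.

*Step 2: the substitution.* In another plane, with coordinates $(u,v)$ and polar angle $\vartheta$, put
$$
E=u^2+v^2-1,\qquad X=T_e(E/\varepsilon),
$$
$$
g=-E\prod_{j=1}^{e-1}(1-E/j)+\varepsilon\operatorname{Re}\,(u+\sqrt{-1}\,v)^{2e},
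$$
where $T_e$ is the Chebyshev polynomial. Both $X$ and $g$ have degree $2e$. For small $\varepsilon>0$, the real curve $g=0$ consists of $e$ nested ovals close to the circles $E=0,\dots,e-1$. The polynomial $g$ is positive inside the innermost one.

On the innermost oval, $E/\varepsilon$ tends to $\cos2e\vartheta$ as $\varepsilon\to0$. Thus $X$ tends there to $\cos2e^2\vartheta$, with all derivatives. On the other ovals, $X$ tends to infinity. Fix a sufficiently small $\varepsilon$, and consider
$$
F_\tau=\tau^df(X,g/\tau),\qquad 0<\tau\ll1.
$$
This polynomial has degree $2ed$ and tends to a nonzero multiple of $g^d$. Its real zeros lie near the ovals of $g$.

Near each such oval, use the coordinates $(\vartheta,t)$ with $t=g/\tau$. As $\tau\to0$, the equation becomes
$$
f(X_0(\vartheta),t)=0, \tag{5}
$$
where $X_0$ is the restriction of $X$ to the oval. This is a nonsingular compact curve in the cylinder, because the critical values of $X_0$ are either large or close to $\pm1$. For small $\tau$, the zero set of $F_\tau$ near the oval is isotopic to it.

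By (i), each of the $e-1$ outer ovals of $g$ yields $d$ nested ovals. On the innermost one, $X_0$ has $4e^2$ intervals of monotonicity, and each yields a copy of every marked oval. The preimage of each arc in (ii) meets a generic generator of the cylinder an odd number of times, so it contains a circle going around the cylinder. By (iii), the copies of the marked ovals lie on the inner side of these $d-2$ circles.

We obtain $4e^2(m-3)$ ovals with disjoint interiors, each surrounded by at least $(e-1)d+d-2=ed-2$ ovals. Perturb $F_\tau$ to make the complex curve nonsingular. By the Bézout theorem, these ovals have depth exactly $ed-1$. This proves the assertion for $D=2ed$.

For larger $D$, add big concentric circles and, if $D$ is odd, the line at infinity, and perturb again. ∎

Fix $d\ge6$, and take $e=[D/2d]$ with $D\to\infty$. Proposition 5.1 gives
$$
\liminf_{D\to\infty}\frac{\operatorname{Hilb}(D)}{D^2}\ge\frac{\operatorname{Hilb}(d)-3}{d^2}.
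$$
The supremum of the right-hand side is finite by (1) and (2), and it is at least the upper limit of $\operatorname{Hilb}(D)/D^2$. So the limit exists and equals this supremum. Theorem 1.2 now follows from Theorem 1.1. ∎

### 5.2. Proof of Theorem 1.3

An oval is *even* if its depth is odd, and *odd* otherwise. It is *hyperbolic* if it immediately contains at least two ovals. For a nonsingular curve of degree $2k$, Arnold's inequalities [3] state that
$$
p-n^-\le\tfrac32k(k-1)+1,\qquad n-p^-\le\tfrac32k(k-1). \tag{6}
$$
Here $p,n$ count the even and odd ovals, and $p^-,n^-$ count the hyperbolic ones among them. The same inequalities give (1). We gain by also counting the ovals that come from the frame.

Let $C$ have degree $d=N+1$ and $m=\operatorname{Hilb}(d)$ deep ovals.

*The case $d=2k$.* The frame has $[k/2]-1$ ovals of the same parity as the deep ones. A hyperbolic oval of the opposite parity is either $\mathfrak n_{k-2}$ or immediately contains an extra oval, which then has the parity of the deep ones. Hence
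$$
m+[k/2]-2\le\begin{cases}p-n^-,&k\text{ even},\\ n-p^-,&k\text{ odd}.\end{cases}
$$
In both cases, (6) gives $m\le\frac32k(k-1)+3-[(k+1)/2]$.

*The case $d=2k-1$.* Let $C=\{f=0\}$, and let $\ell=0$ be the line through two consecutive vertices of the polygon in Lemma 3.1. The other $m-2$ deep ovals lie in the same half of $\Delta$. Choose the sign of the form $f\ell$ to be negative inside them. Then $f\ell$ is negative on the following regions:

- the interiors of these $m-2$ ovals;
- one half of the interior of each of the two remaining deep ovals;
- the other half of $\Delta$, with those two ovals removed;
- one half of each of the $k-3$ annuli between successive frame components.

Each of these $m+k-2$ regions is a disc, possibly with holes bounded by empty extra ovals.

Add to $f\ell$ a small generic positive definite form. In the resulting curve of degree $2k$, the negative regions are separated from each other. The line $\ell=0$ lies in the positive set, so the outer region is positive and each negative region is bounded from outside by an even oval. All odd ovals come from extra ovals of $C$ and are empty. Thus $p\ge m+k-2$ and $n^-=0$, and (6) gives $m\le\frac32k(k-1)+3-k$.

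It remains to apply Theorem 1.1. ∎

## 6. Concluding remarks

### 6.1. The first unknown value

By Theorem 1.1, computing $B^0_2(N)$ for $N\ge5$ is entirely a question about plane curves. In particular, $B^0_2(7)=19$ if some nonsingular real octic has 18 ovals of depth three, and $B^0_2(7)=18$ otherwise.

### 6.2. The constant $c$

The value of $c$ remains open. By Theorem 1.2, a single curve of degree $d\ge6$ with $m$ deep ovals proves that $c\ge(m-3)/d^2$. Every true strict lower bound on $c$ can therefore be certified by one curve.
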